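\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dV}[1]{\lvert\mathrm{d}V_{#1}\rvert}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uA}{\underline{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
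\DeclareMathOperator{\Id}{Id}

\title{Complete asymptotic expansions for the volume\\ of random real algebraic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_d$ be the real zero set of a Gaussian real holomorphic section of $\cE\otimes\cL^d$ over a real projective manifold of dimension $n$, where $\cL$ is positive and $\cE$ has rank $r\le n$. Letendre and Puchol found the leading term of the variance of the linear statistics of $Z_d$. We prove that this variance, and every other cumulant, has a complete asymptotic expansion in powers of $1/d$, whose coefficients are differential operators in the test-functions.

We also describe the law of the linear statistics to all orders. It is Gaussian up to an error $O(d^{-n/4})$ in Kolmogorov distance. It has an Edgeworth expansion of any order, unless $r=n$ and the test-function is locally constant. For $r=n$, the number of real zeros satisfies a local limit theorem of any order.
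\end{abstract}

\section{Introduction}

A random real section of a high power of a positive line bundle cuts out a random submanifold in the real locus of a projective manifold. This model goes back to Gayet and Welschinger~\cite{GW}, and it contains the Kostlan--Shub--Smale polynomial systems. The volume of these submanifolds has been studied at leading order by many authors. The purpose of this paper is to describe it at every order.

\paragraph*{Framework.}
We work in the setting of~\cite{LP}. Let $\X$ be a complex projective manifold of dimension $n\ge1$, with a real structure whose fixed locus $M$ is not empty. Let $\cL$ and $\cE$ be real Hermitian holomorphic bundles over $\X$, of ranks $1$ and $r\in\{1,\dots,n\}$. The curvature form $\omega$ of $\cL$, normalized as in~\cite{LP}, is assumed to be K\"ahler. We write $g$ for the associated metric and $\dV{M}$ for the volume measure of $(M,g)$.

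The space $\R H^0(\X,\cE\otimes\cL^d)$ of real holomorphic sections carries the $L^2$ inner product defined by $\omega^n/n!$. Let $s_d$ be a standard Gaussian vector in this space and let $Z_d=s_d^{-1}(0)\cap M$. For large $d$, the set $Z_d$ is almost surely a submanifold of codimension $r$. We denote its volume measure by $\dV{d}$; this is the counting measure if $r=n$. The \emph{linear statistics} are the variables $\langle\dV{d},\phi\rangle=\int_{Z_d}\phi\,\dV{d}$, and $\kappa_d(\phi_1,\dots,\phi_p)$ denotes the joint cumulant of $p$ of them. Thus $\kappa_d(\phi)$ is an expectation and $\kappa_d(\phi_1,\phi_2)$ is a covariance. Finally, $\varpi_\phi$ is the modulus of continuity of $\phi$ on $(M,g)$.

\begin{thm}[Letendre--Puchol {\cite[Thm.~1.6 and 1.8]{LP}}]\label{thm LP}
There is an explicit $\gamma_2>0$, depending only on $n$ and $r$, such that for all $\alpha\in(0,1)$ and $\beta\in(0,\frac12)$, for some $C_\beta>0$ and uniformly in $\phi_1,\phi_2\in\cC^0(M)$,
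\[
d^{\frac n2-r}\kappa_d(\phi_1,\phi_2)=\gamma_2\int_M\phi_1\phi_2\,\dV{M}+\|\phi_1\|_\infty\|\phi_2\|_\infty O(d^{-\alpha})+\|\phi_1\|_\infty\varpi_{\phi_2}(C_\beta d^{-\beta})\,O(1).
\]
\end{thm}

\paragraph*{Statement of the main results.}
Our first theorem replaces this estimate by a complete expansion, for cumulants of any order.

\begin{thm}\label{thm cumulants}
Let $p\ge1$. There exist a constant $\gamma_p$, depending only on $(n,r,p)$, and $(p-1)$-linear differential operators $P_{p,j}$ on $M$, $j\ge 0$, with smooth coefficients and total order at most $2j$, such that $P_{p,0}(\phi_2,\dots,\phi_p)=\gamma_p\,\phi_2\cdots\phi_p$ and the following hold as $d\to+\infty$.
\begin{enumerate}
\item For every $k\ge1$, for $\phi_1\in\cC^0(M)$ and $\phi_2,\dots,\phi_p\in\cC^{2k}(M)$,
\[
d^{\frac{p(n-r)-n}{2}}\kappa_d(\phi_1,\dots,\phi_p)=\sum_{j=0}^{k-1}d^{-j}\int_M\phi_1\,P_{p,j}(\phi_2,\dots,\phi_p)\,\dV{M}+O(d^{-k})\|\phi_1\|_\infty\prod_{i\ge2}\|\phi_i\|_{\cC^{2k}}.
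\]
\item For $\phi_1,\dots,\phi_p\in\cC^0(M)$, the same left-hand side equals
\[
\gamma_p\int_M\phi_1\cdots\phi_p\,\dV{M}+O(d^{-1})\prod_i\|\phi_i\|_\infty+O(1)\sum_{i\ge2}\varpi_{\phi_i}(d^{-\frac12})\prod_{l\ne i}\|\phi_l\|_\infty .
\]
\end{enumerate}
The error terms are uniform in the test-functions.
\end{thm}

For $p=2$, the second point is Thm.~\ref{thm LP} at the endpoint $\alpha=1$, $\beta=\frac12$. The next term of the variance has the following form, where $\Delta_M$ is the trace of the Hessian.

\begin{cor}\label{cor variance}
There exist $a\in\cC^\infty(M)$ and a constant $b$, the latter depending only on $n$ and $r$, such that $P_{2,1}(\phi)=a\phi+b\Delta_M\phi$. Replacing $\cE$ by $\cE\otimes\cL$ changes $a$ into $a+(r-\frac n2)\gamma_2$. In particular, if $r\neq\frac n2$, the exponent $\alpha=1$ cannot be improved in general, even for the volume.
\end{cor}

Cumulants of bounded order do not control the distribution function of a random variable, and our second theorem deals with the law itself. Let $\phi\in\cC^1(M)$ be non-zero. Denote by $\mu_d$ and $\sigma_d^2$ the mean and the variance of $\langle\dV{d},\phi\rangle$, and set
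\[
\widehat S_d=\frac{\langle\dV{d},\phi\rangle-\mu_d}{\sigma_d}.
\]
By Thm.~\ref{thm LP} and~\ref{thm cumulants}, for $p\geq 3$ the $p$-th cumulant $\lambda_p$ of $\widehat S_d$ is $O(d^{-(p-2)n/4})$. The \emph{Edgeworth density} $\Psi_{d,k}$ of order $k\ge1$ is defined by its Fourier transform:
\[
\widehat\Psi_{d,k}(v)=\int_\R e^{ivx}\Psi_{d,k}(x)\dd x=e^{-\frac{v^2}2}\sum_{\substack{m_3,m_4,\ldots\ge0\\ \sum(p-2)m_p<k}}\ \prod_{p\ge3}\frac1{m_p!}\left(\frac{\lambda_p(iv)^p}{p!}\right)^{m_p}.
\]
For instance, $\Psi_{d,1}$ is the standard Gaussian density and $\Psi_{d,2}(x)=\big(1+\frac{\lambda_3}6(x^3-3x)\big)\Psi_{d,1}(x)$.

\begin{thm}\label{thm law}
Let $\phi\in\cC^1(M)$ be non-zero and let $k\ge1$. The following hold as $d\to+\infty$.
\begin{enumerate}
\item \emph{(Berry--Esseen bound.)} For every $r\in\{1,\dots,n\}$,
\[
\sup_{x\in\R}\left|\P(\widehat S_d\le x)-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-\frac{s^2}2}\dd s\right|=O\big(d^{-\frac n4}\big).
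\]
\item \emph{(Edgeworth expansion.)} If $r<n$, or if $\phi$ is not locally constant, then
\[
\sup_{x\in\R}\left|\P(\widehat S_d\le x)-\int_{-\infty}^x\Psi_{d,k}(s)\dd s\right|=O\big(d^{-\frac{kn}4}\big).
\]
\item \emph{(Local limit theorem.)} Let $r=n$ and $\phi=\one$. Almost surely, $\#Z_d$ is congruent modulo $2$ to the top Stiefel--Whitney number of $\R(\cE\otimes\cL^d)\to M$. Uniformly over the integers $m$ of this parity,
\[
\P(\#Z_d=m)=\frac2{\sigma_d}\Psi_{d,k}\!\left(\frac{m-\mu_d}{\sigma_d}\right)+O\big(d^{-\frac{(k+1)n}4}\big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
By the third point, the law of $\#Z_d$ has atoms of size $\asymp d^{-n/4}$ when $r=n$. Hence the first point is optimal, and the second one needs its hypothesis. Under that hypothesis, the case $k=2$ shows that $d^{n/4}$ times the supremum in the first point converges to
\[
\frac{\left|\gamma_3\int_M\phi^3\,\dV{M}\right|}{6\sqrt{2\pi}\,\left(\gamma_2\int_M\phi^2\,\dV{M}\right)^{3/2}}.
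\]
We do not decide whether $\gamma_3$ can vanish, nor whether $\alpha=1$ is optimal when $r=\frac n2$.
\end{rem}

\paragraph*{Related works and novelty of the main results.}
The leading terms of the expectation and of the variance were obtained in~\cite{Let16,Let19,LP}. Central limit theorems for Kostlan--Shub--Smale polynomials are due to Dalmao~\cite{Dal} and to Armentano, Aza\"is, Dalmao and Le\'on~\cite{AADL1,AADL2}. In dimension one, higher moments and cumulants were studied by Ancona and Letendre~\cite{AL21} and by Gass~\cite{Gas}. The closest result to Thm.~\ref{thm cumulants} is that of Ancona, Gass, Letendre and Stecconi~\cite{AGLS}. They find the leading term of every cumulant, and deduce a central limit theorem, for families of Gaussian fields on open subsets of $\R^n$ that have a stationary scaling limit. Their hypotheses are very general, and their statements carry no rate. The constants $\gamma_p$ are theirs. For the complex zeros of a random section of a line bundle, a complete expansion of the variance was proved by Shiffman~\cite{Shi}.

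Berry--Esseen bounds are recent in this subject. Wang, Lu and Liu~\cite{WLL} obtain one, with a logarithmic loss, for the real zeros of Weyl polynomials in one variable. Cheng, Liu, Shao and Xu~\cite{CLSX} obtain bounds without such a loss, by Stein's method, for the volume, the boundary area and the Euler characteristic of the unbounded excursion component of a stationary scalar field. We know of no earlier complete expansion of the variance for real zeros in the present model, and of no Edgeworth expansion or local limit theorem for its linear statistics.

\paragraph*{About the proofs.}
The key estimate of~\cite{LP} says that the variance of the $1$-jets of $s_d$ at two points is close to its scaling limit in a \emph{relative} sense, uniformly as the points collide. We extend it to any number of points and to any order. The tool is Kergin interpolation, which is also used to handle collisions in~\cite{GS,AL25,AGLS}. The Kac--Rice densities depend smoothly on the variance in this relative sense, so they inherit the expansion of the Bergman kernel. A clustering argument, as in~\cite{NS,Gas,AGLS}, localizes the cumulants near the diagonal. Odd powers of $d^{-1/2}$ disappear by parity.

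For Thm.~\ref{thm law} we estimate the characteristic function. At low frequencies we approximate by a locally dependent sum, an idea that goes back to Cuzick~\cite{Cuz}, and we use a cumulant bound of F\'eray, M\'eliot and Nikeghbali~\cite{FMN}. At high frequencies we condition on everything except the coefficients of many distant peak sections. This kind of conditioning is classical, see~\cite{GH}. The main work is to prove that one such coefficient moves the linear statistic by an amount of any prescribed small size, or else creates or destroys exactly two zeros. This uses Gaussian rotations as in~\cite{Pis}, the first variation of nodal volumes (see~\cite{AP,PS}), and a second chaos computation similar to that of~\cite[Sect.~6]{LP}.

\paragraph*{Outline of the paper.}
Sect.~\ref{sec setting} sets up the Kac--Rice densities, and Sect.~\ref{sec Bergman} recalls estimates for the Bergman kernel. Sect.~\ref{sec limit} contains the comparison lemma for the limit field. Thm.~\ref{thm cumulants} and Cor.~\ref{cor variance} are proved in Sect.~\ref{sec cumulants}, and Thm.~\ref{thm law} in Sect.~\ref{sec law}. Two lemmas of Sect.~\ref{sec law} are proved in App.~\ref{sec appendix}.

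\tableofcontents

\section{Random real algebraic submanifolds}\label{sec setting}

\subsection{Scaling and conventions}

Throughout the paper,
\[
t=d^{-\frac12},\qquad N=d^{\frac n2},\qquad L=(\ln d)^2.
\]
The degree $d$ is assumed to be large enough, in terms of the geometry and of the fixed orders $p,k,\dots$ Constants $c,C>0$ may depend on these data, but not on $d$ or on points of $M$. We write $O(d^{-\infty})$ for a quantity which is $O(d^{-l})$ for every $l$. Note that $e^{-cL}=O(d^{-\infty})$.

We use the \emph{scaled metric} $g_d=d\cdot g$. Distances $\dist$ and balls $B(x,R)$ are those of $(\X,g_d)$. Volumes, Jacobians and norms of derivatives also refer to $g_d$, and $|h|_{m,U}$ is the supremum over $U$ of the derivatives of $h$ of order at most $m$. Only $\exp_x$, $\dV{M}$, $\dV{d}$, $\varpi_\phi$ and $\|\phi\|_{\cC^m}$ keep their meaning for $g$. The $L^q$ norm of a random variable is $\|\cdot\|_q$.

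Let $f_d=(\pi/d)^{n/2}s_d$. The scaled volume measure of $Z_d$ is $\nu_d=d^{(n-r)/2}\dV{d}$. The covariance kernel of $f_d$ is $K_d=(\pi/d)^nE_d$, where $E_d$ is the Bergman kernel of $\cE\otimes\cL^d$.

Let $B_D$ be the ball of center $0$ and radius $D$ in $\R^n$, and let $x\in M$. We identify $(T_xM,g_x)$ with $\R^n$. The \emph{scaled chart} at $x$ is $z\mapsto\exp_x(tz)$. Since $M$ is the fixed locus of an isometry of $\X$, this chart maps $B_D$ onto $B(x,D)\cap M$ for $D\le d^{1/4}$. Over it we trivialize $\R(\cE\otimes\cL^d)$ isometrically by radial parallel transport, see~\cite[Sect.~3.1]{LP}.

\subsection{Kac--Rice densities}

For an $r\times n$ matrix $A$, let $J(A)=\sqrt{\det(AA^{\mathrm t})}$. Let $I$ be a finite set. Given a positive variance $\Sigma$ on $(\R^r\times\R^{r\times n})^I$, we denote by $\Gamma_\Sigma$ the centered Gaussian density with this variance. For a bounded function $w$ of $\uA=(A_i)_{i\in I}$, we set
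\[
\cR_w(\Sigma)=\int w(\uA)\prod_{i\in I}J(A_i)\ \Gamma_\Sigma(0,\uA)\dd\uA .
\]
A change of variables shows that $\cR_1(\lambda\Sigma)=\cR_1(\Sigma)$ for all $\lambda>0$.

Let $(x_i)_{i\in I}$ be distinct points of $M$, and let $\Sigma_d$ be the variance of $(f_d(x_i),\nabla f_d(x_i))_{i\in I}$ in orthonormal frames. We will see in Sect.~\ref{sec cumulants} that it is positive for large $d$. The number $\rho_{d,I}=\cR_1(\Sigma_d)$ does not depend on the connection. By the Kac--Rice formula~\cite[Chap.~6]{AW}, it is the density of $\E[\nu_d^{\otimes I}]$ outside the diagonals. We also use the one-point formula with weights:
\begin{equation}\label{eq weighted KR}
\E\int w\dd\nu_d=\int_M\E\big[w(x)J(\nabla f_d(x))\,\big|\,f_d(x)=0\big]\,\Gamma_{\Var f_d(x)}(0)\dd x,
\end{equation}
where $w(x)$ is a function of finitely many jets of $f_d$ and $\dd x$ is the scaled volume of $M$.

With sums over the partitions $\cI$ of $\{1,\dots,p\}$, define on $M^p$
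\[
\rho_d^T=\sum_\cI(-1)^{|\cI|-1}(|\cI|-1)!\prod_{I\in\cI}\rho_{d,I},\qquad \rho_d^+=\sum_\cI\prod_{I\in\cI}\rho_{d,I},
\]
and let $T_d(\phi_1,\dots,\phi_p)=\int_{M^p}\prod_i\phi_i(x_i)\,\rho^T_d(\ux)\dd\ux$. The diagonals of $(Z_d)^p$ are negligible if $r<n$. Hence the usual relations between moments and cumulants (see~\cite{NS,AGLS}) give
\begin{equation}\label{eq cumulant formula}
d^{\frac{p(n-r)}2}\kappa_d(\phi_1,\dots,\phi_p)=
\begin{cases}
T_d(\phi_1,\dots,\phi_p)&\text{if }r<n,\\[2pt]
\sum_\cI T_d\big((\prod_{i\in I}\phi_i)_{I\in\cI}\big)&\text{if }r=n.
\end{cases}
\end{equation}
Recall also that $\rho_d^T$ vanishes at a configuration if the $\rho_{d,I}$ factorize there along a fixed non-trivial partition of $\{1,\dots,p\}$.

For a symmetric matrix $H$, we set $|H|_\Sigma=\|\Sigma^{-1/2}H\Sigma^{-1/2}\|$.

\begin{lem}\label{lem smooth}
For all $j\ge0$ there is $C$, depending only on $j$, $n$, $r$ and $|I|$, such that if $|H|_\Sigma\le\frac12$ then
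\[
\big|D^j\cR_w(\Sigma+H)(H_1,\dots,H_j)\big|\le C\,\|w\|_\infty\,\cR_1(\Sigma)\prod_{i=1}^j|H_i|_\Sigma .
\]
\end{lem}

\begin{proof}
Suppose first that $\Sigma=\Id$. The $j$-th derivative of $\Gamma_{\Id+H}$ in $H$ is $\Gamma_{\Id+H}$ times a polynomial with bounded coefficients. As $\frac12\Id\le\Id+H\le\frac32\Id$, it is bounded by $C\,\Gamma_{2\Id}$. After a linear change of variables we get, for any $\Sigma$, the pointwise bound
\[
|D^j\Gamma_{\Sigma+H}(H_1,\dots,H_j)|\le C\prod_i|H_i|_\Sigma\ \Gamma_{2\Sigma}.
\]
We integrate it and use $\cR_1(2\Sigma)=\cR_1(\Sigma)$.
\end{proof}

\section{Estimates for the Bergman kernel}\label{sec Bergman}

Let $\xi(w,z)=e^{-|w-z|^2/2}$, and let $K_d^x$ be the expression of $K_d$ in the scaled chart at $x\in M$.

\begin{thm}[Dai--Liu--Ma]\label{thm DLM}
There are polynomials $Q_j^x(w,z)$ with values in $r\times r$ matrices, smooth in $x$ and of degree bounded in terms of $j$, such that
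\[
Q_0^x=\Id,\qquad Q_1^x=0,\qquad Q_j^x(-w,-z)=(-1)^jQ_j^x(w,z),
\]
and such that, for all $k$ and $m$, there is $C$ with
\[
\Big|K_d^x-\sum_{j<k}t^jQ_j^x\,\xi\Big|_{m,B_D\times B_D}\le CD^Ct^k\qquad\text{for all } x\in M\text{ and }1\le D\le d^{\frac14}.
\]
\end{thm}

This is~\cite[Thm.~4.18']{DLM}, see also~\cite[Sect.~4.1 and Thm.~4.2.1]{MM07}, restricted to $M\times M$. We have expanded in Taylor series the volume density factors that appear there, which preserves the parity of the coefficients. For the normalization and the absence of a term of order $t$, see~\cite[Sect.~3.2]{LP}.

\begin{thm}[Ma--Marinescu~\cite{MM15}]\label{thm MM}
There is $c>0$ such that, for all $m$, the covariant derivatives of order $m$ of $K_d$ at $(x,y)\in\X^2$ are bounded by $C_me^{-c\dist(x,y)}$.
\end{thm}

A metric connection on a real line bundle is flat. So the connection form of $\R(\cE\otimes\cL^d)$ is bounded with all its derivatives in the scaled charts, and Thm.~\ref{thm MM} also holds for ordinary derivatives in these charts.

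\section{Properties of the limit distribution}\label{sec limit}

Let $f_\infty:\R^n\to\R^r$ be the Bargmann--Fock field, whose covariance is $\xi\Id$. The components of $e^{|z|^2/2}f_\infty(z)$ are independent series $\sum_\alpha a_\alpha z^\alpha/\sqrt{\alpha!}$ with independent standard Gaussian coefficients. In particular, finitely many jets at distinct points form a non-degenerate vector. We define $\nu_\infty$, $\Sigma_\infty$, $\rho_\infty$, $\rho_\infty^T$ and $\rho_\infty^+$ as we did for $f_d$. The one-point density is a constant $\gamma_1>0$.

All the moments of $\nu_\infty(B_1)$ are finite~\cite{GS,AL25}. By stationarity, $\int_{(B_D)^p}\rho_\infty^+\le CD^{np}$ for $D\ge1$. Since $\rho^+_\infty$ is invariant under diagonal translations, we also have
\begin{equation}\label{eq integrability}
\int_{(B_D)^{p-1}}\rho_\infty^+(0,z_2,\dots,z_p)\dd z_2\cdots\dd z_p\le CD^{np}.
\end{equation}

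A \emph{jet form} at $z_1,\dots,z_p$ is a linear form $\ell$ on smooth maps $h:\R^n\to\R^r$ that depends only on the $h(z_i)$ and the $\nabla h(z_i)$. We set $\|\ell\|^2=\E[\ell(f_\infty)^2]$. The point of the next lemma is that its constant does not depend on the mutual distances of the points.

\begin{lem}\label{lem jets}
There is $C=C(n,r,p)$ such that, for all $D\ge1$ and every jet form $\ell$ at $p$ points of $B_D$,
\[
|\ell(h)|\le CD^C\|\ell\|\,|h|_{2p,B_D}.
\]
Hence, if $\ell$ and $\ell'$ are two such forms and $K$ is a smooth matrix-valued kernel, then
\[
|(\ell\otimes\ell')(K)|\le CD^C\|\ell\|\,\|\ell'\|\,|K|_{4p,B_D\times B_D}.
\]
\end{lem}

\begin{proof}
The components of $f_\infty$ are independent, so we may assume $r=1$. Let $(y_0,\dots,y_{2p-1})=(z_1,z_1,\dots,z_p,z_p)$ and $\tilde h(z)=h(z)e^{|z|^2/2D^2}$. Note that $|\tilde h|_{2p,B_D}\le C|h|_{2p,B_D}$. The Kergin interpolant of $\tilde h$ is the polynomial
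\[
P(z)=\sum_{j=0}^{2p-1}\int_{\lambda_i\ge0,\ \lambda_0+\dots+\lambda_j=1}\nabla^j\tilde h\Big(\sum_{i=0}^j\lambda_iy_i\Big)(z-y_0,\dots,z-y_{j-1})\dd\lambda_1\cdots\dd\lambda_j .
\]
It has the same $1$-jet as $\tilde h$ at each $z_i$, see~\cite{MiMi}. Its coefficients are bounded by $CD^C|h|_{2p,B_D}$.

Let $h_0(z)=P(z)e^{-|z|^2/2D^2}$. Then $\ell(h)=\ell(h_0)$ and, since $D\ge1$, the Fourier transform of $h_0$ satisfies
\[
|\widehat h_0(\eta)|\le CD^C|h|_{2p,B_D}(1+|\eta|)^{2p}e^{-|\eta|^2/2}.
\]
Writing $\widehat\ell(\eta)=\ell(e^{i\langle\eta,\cdot\rangle})$, we have
\[
\ell(h_0)=(2\pi)^{-n}\int\widehat h_0(\eta)\,\widehat\ell(\eta)\dd\eta,\qquad\|\ell\|^2=(2\pi)^{-\frac n2}\int|\widehat\ell(\eta)|^2e^{-|\eta|^2/2}\dd\eta .
\]
The first inequality follows from the Cauchy--Schwarz inequality. For the second one, we apply the first one in each variable.
\end{proof}

\section{Proof of Theorem~\ref{thm cumulants}}\label{sec cumulants}

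\subsection{Expansion of the densities}

Let $\uz=(z_1,\dots,z_p)$ be distinct points in the scaled chart at $x$. We denote by $\Sigma_d^x$ the variance of the $1$-jets of $f_d$ at $\uz$, computed with the ordinary derivative. We denote by $\rho_d^x$ and $\rho_d^{T,x}$ the densities $\rho_{d,\{1,\dots,p\}}$ and $\rho^T_d$, taken with respect to the Lebesgue measure of the chart.

\begin{prop}\label{prop expansion}
There are functions $\rho^x_{[j]}$ of $p$ distinct points of $\R^n$ with the following properties.
\begin{enumerate}
\item For $1\le D\le L^2$ and $\uz\in(B_D)^p$, we have $|\Sigma_d^x-\Sigma_\infty|_{\Sigma_\infty}\le\frac12$ and, for every $k$,
\[
\Big|\rho_d^x-\sum_{j<k}t^j\rho^x_{[j]}\Big|\le CD^Ct^k\rho_\infty,\qquad|\rho_{[k]}^x|\le CD^C\rho_\infty .
\]
\item $\rho^x_{[0]}=\rho_\infty$, $\rho^x_{[1]}=0$ and $\rho^x_{[j]}(-\uz)=(-1)^j\rho^x_{[j]}(\uz)$.
\item In a local frame of $TM$, the map $x\mapsto\rho^x_{[j]}$ is smooth with values in a finite-dimensional space of functions.
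\end{enumerate}
The same holds for $\rho_d^{T,x}$, with coefficients $\rho^{T,x}_{[j]}$, with $\rho^{T,x}_{[0]}=\rho_\infty^T$, and with $\rho_\infty^+$ in the bounds.
\end{prop}

\begin{proof}
Let $G(y)$ be the matrix of $g$ in normal coordinates at $x$. Then $\rho_d^x=\cR_{w_t}(\Sigma_d^x)$, where
\[
w_t(\uA)=\prod_i\vartheta(tz_i,A_i),\qquad\vartheta(y,A)=\sqrt{\det G(y)}\ \frac{\sqrt{\det(A\,G(y)^{-1}A^{\mathrm t})}}{J(A)} .
\]
The function $\vartheta$ depends on $A$ only through its row space. So it is smooth in $y$, uniformly in $A$, and $\vartheta=1+O(|y|^2)$. Thus $w_t=1+\sum_{2\le j<k}t^jw_{[j]}+O(D^Ct^k)$ in sup norm, with $\|w_{[j]}\|_\infty\le CD^j$.

The variance $\Sigma_d^x$ is the quadratic form $\ell\mapsto(\ell\otimes\ell)(K_d^x)$ on jet forms at $\uz$. Let $H_j$ be the quadratic form defined in the same way by $Q_j^x\xi$. By Thm.~\ref{thm DLM} and Lem.~\ref{lem jets},
\[
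|H_j|_{\Sigma_\infty}\le CD^C,\qquad\Big|\Sigma_d^x-\Sigma_\infty-\sum_{2\le j<k}t^jH_j\Big|_{\Sigma_\infty}\le CD^Ct^k .
\]
In particular $|\Sigma_d^x-\Sigma_\infty|_{\Sigma_\infty}\le CL^Ct^2\le\frac12$. Let $\rho^x_{[j]}$ be the $j$-th Taylor coefficient at $t=0$ of
\begin{equation}\label{eq generating}
t\longmapsto\cR_{w_t}\Big(\Sigma_\infty+\sum_{2\le i\le j}t^iH_i\Big).
\end{equation}
The first point follows from Taylor's formula, Lem.~\ref{lem smooth} and the linearity of $\cR_w$ in $w$.

There is no term of order $t$ in~\eqref{eq generating}. By the parity of the $Q_i^x$, the substitution $(t,\uz,\uA)\mapsto(-t,-\uz,-\uA)$ leaves the integral~\eqref{eq generating} unchanged. This proves the second point. For the third one, observe that $\rho^x_{[j]}$ is a polynomial in the coefficients of the $Q_i^x$ and in the Taylor coefficients of $G$, and that the coefficients of this polynomial are universal functions of $\uz$. The statement for $\rho_d^{T,x}$ follows by multiplying the expansions.
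\end{proof}

By Lem.~\ref{lem smooth} with $j=0$, we have $\rho_d^x\le C\rho_\infty$ on $(B_{L^2})^p$. Therefore, for each $p$ and each fixed $R$,
\begin{equation}\label{eq moments}
\sup_{x\in M}\big\|\nu_d(B(x,R))\big\|_p\le C\qquad\text{and}\qquad\|\nu_d(M)\|_p\le CN .
\end{equation}

\subsection{Far off-diagonal term}

\begin{lem}\label{lem clustering}
Let $\ux$ be a configuration of $p$ distinct points of $M$, with diameter $\delta$. Then $\Sigma_d(\ux)$ is positive, and $|\rho_d^T(\ux)|\le Ce^{-c\min(\delta,L)}\rho_d^+(\ux)$.
\end{lem}

\begin{proof}
Let $D=\min(\delta,pL)$. If $D$ is smaller than a given constant, the bound is trivial and the positivity follows from Prop.~\ref{prop expansion}. So we assume that $D$ is large. Join two points when their distance is less than $D/p$, and let $I_1,\dots,I_m$ be the connected components of this graph. Each of them has diameter less than $D\le\delta$, so $m\ge2$. For each $I_a$ we use the scaled chart centered at one of its points.

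Let $\ell_a$ be a jet form at the points of $I_a$. By Prop.~\ref{prop expansion}, $\E[\ell_a(f_d)^2]\ge\frac12\|\ell_a\|^2$. Let $\chi_a$ be a cut-off function with bounded derivatives, equal to $1$ near these points and supported within distance $1$ of them. For $a\ne b$, Lem.~\ref{lem jets} and Thm.~\ref{thm MM} give
\[
\big|\E[\ell_a(f_d)\ell_b(f_d)]\big|=\big|(\ell_a\otimes\ell_b)\big(\chi_a(w)K_d(w,z)\chi_b(z)\big)\big|\le CD^Ce^{-cD/p}\|\ell_a\|\,\|\ell_b\| .
\]
Hence the block-diagonal part $\widetilde\Sigma$ of $\Sigma_d$ satisfies $|\Sigma_d-\widetilde\Sigma|_{\widetilde\Sigma}\le Ce^{-cD}\le\frac12$. In particular $\Sigma_d$ is positive. The same bound holds for every sub-configuration, so Lem.~\ref{lem smooth} yields
\[
\rho_{d,I}=\big(1+O(e^{-cD})\big)\prod_a\rho_{d,I\cap I_a}\qquad\text{for all }I\subset\{1,\dots,p\}.
\]
We substitute this in the definition of $\rho_d^T$. The main terms cancel, since they factorize.
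\end{proof}

By~\eqref{eq moments}, $\int_{M^p}\rho_d^+\le CN^p$. So the configurations of diameter at least $L$ contribute $O(d^{-\infty})\prod_i\|\phi_i\|_\infty$ to $T_d(\phi_1,\dots,\phi_p)$.

\subsection{Near-diagonal term}

From now on $z_1=0$, and $\dd\uz$ stands for $\dd z_2\cdots\dd z_p$.

\begin{lem}\label{lem decay}
Let $D=1+\max_i|z_i|$. For each $j$, we have $|\rho^{T,x}_{[j]}(\uz)|\le C_je^{-c_jD}\rho^+_\infty(\uz)$ with $c_j>0$.
\end{lem}

\begin{proof}
By Prop.~\ref{prop expansion} we may assume that $D$ is large. For every large $d$ such that $D\le(\ln d)^2$, Lem.~\ref{lem clustering} and Prop.~\ref{prop expansion} give
\[
\Big|\sum_{i\le j}d^{-\frac i2}\rho^{T,x}_{[i]}\Big|\le C\big(e^{-cD}+D^Cd^{-\frac{j+1}2}\big)\rho_\infty^+ .
\]
Let $d_0=\lceil e^{cD/(j+1)}\rceil$. We use this bound with $d=md_0$ for $m=1,\dots,j+1$, and we invert the Vandermonde matrix $(m^{-i/2})_{m,i}$. This yields
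\[
|\rho^{T,x}_{[j]}|\le C\big(d_0^{j/2}e^{-cD}+D^Cd_0^{-1/2}\big)\rho_\infty^+ . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm cumulants}]
In $T_d(\phi_1,\dots,\phi_p)$ we may restrict to $\max_i\dist(x_1,x_i)<L$. We use the scaled chart at $x=x_1$ and the expansion of $\rho_d^{T,x}$ with remainder of order $t^{2k+1}$. By~\eqref{eq integrability}, the integral of this remainder in $\uz$ is $O(L^Ct^{2k+1})=O(t^{2k})$.

By Lem.~\ref{lem decay} and~\eqref{eq integrability}, the functions $\rho^{T,x}_{[j]}$ have finite moments of all orders, uniformly in $x$, and their integrals outside $(B_L)^{p-1}$ are $O(d^{-\infty})$. Hence $N^{-1}T_d(\phi_1,\dots,\phi_p)$ equals
\begin{equation}\label{eq main}
\sum_{j<2k}t^j\int_M\phi_1(x)\int_{(T_xM)^{p-1}}\prod_{i\ge2}\phi_i(\exp_x(tz_i))\,\rho^{T,x}_{[j]}(\uz)\dd\uz\,\dV{M}+O(t^{2k})\prod_i\|\phi_i\|_\infty .
\end{equation}

Assume that $\phi_2,\dots,\phi_p$ are $\cC^{2k}$. In the $j$-th term, we expand the product in $t$ with remainder of order $t^{2k-j}$. The coefficient $\Phi_l^x(\uz)$ of $t^l$ is a homogeneous polynomial of degree $l$ in $\uz$, and a differential expression of total order $l$ in $\phi_2,\dots,\phi_p$. By parity, $\int\Phi_l^x\rho^{T,x}_{[j]}\dd\uz=0$ if $j+l$ is odd. So we obtain an expansion in powers of $t^2=1/d$, in which the coefficient of $d^{-m}$ is the integral of $\phi_1$ against
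\begin{equation}\label{eq coefficient}
\sum_{j+l=2m}\int\Phi_l^x(\uz)\,\rho^{T,x}_{[j]}(\uz)\dd\uz .
\end{equation}
This is a differential operator of total order at most $2m$. Its coefficients are smooth: by Prop.~\ref{prop expansion}, $x\mapsto\rho^{T,x}_{[j]}$ is locally a smooth map into the linear span of its values, which is finite-dimensional and consists of functions with finite moments. For $m=0$ we get $\phi_2\cdots\phi_p\int\rho_\infty^T\dd\uz$. The first point now follows from~\eqref{eq cumulant formula}, where for $r=n$ we list first the block that contains $1$.

For the second point we take $k=1$ in~\eqref{eq main}. The term $j=1$ vanishes. In the term $j=0$ we use $|\phi(\exp_x(tz))-\phi(x)|\le(1+|z|)\varpi_\phi(t)$, and we conclude by~\eqref{eq cumulant formula} again.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor variance}]
We use~\eqref{eq coefficient} with $p=2$ and $m=1$. Since $\rho^{T,x}_{[1]}=0$ and $\rho^T_\infty(0,\cdot)$ is radial, we get $P_{2,1}=a+b\Delta_M$ with $b=\frac1{2n}\int|z|^2\rho_\infty^T(0,z)\dd z$. When $r=n$, the additional term in~\eqref{eq cumulant formula} only contributes to $a$.

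Replacing $\cE$ by $\cE\otimes\cL$ amounts to replacing $d$ by $d+1$, and $(d+1)^{r-n/2}=d^{r-n/2}\big(1+(r-\frac n2)d^{-1}+O(d^{-2})\big)$. This gives the change in $a$. If $r\ne\frac n2$, then $\int_Ma\,\dV{M}\ne0$ for at least one of these two bundles, because $\gamma_2>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm law}}\label{sec law}

We fix $\phi$, on which the constants may now depend. Let $S=\langle\nu_d,\phi\rangle$ and $\sigma^2=\Var S$. By Thm.~\ref{thm LP}, $\sigma^2\asymp N$, and we have $\widehat S_d=(S-\E S)/\sigma$.

\subsection{White noise and stability}

Let $\cH$ be the real Hilbert space of real $L^2$ sections of $\cE\otimes\cL^d$ over $\X$, and let $\Pi$ be the Bergman projection. Let $W$ be an isonormal Gaussian process on $\cH$. We realize $s_d$ as $\sum_iW(e_i)e_i$, where $(e_i)$ is an orthonormal basis of $\Pi\cH$. A ball centered on $M$ is invariant under the real structure. So we can restrict $W$ to the sections supported in such a ball, and disjoint balls give independent restrictions.

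A closed subspace $\cH_1\subset\cH$ with projection $\Pi_1$ splits $f_d$ into independent parts $f^0+f^1$, where $f^1=(\pi/d)^{n/2}\sum_iW(\Pi_1e_i)e_i$. Let $\tilde f^1$ be an independent copy of $f^1$. For $\theta\ge0$, we set
\[
f_\theta=f^0+\cos\theta\,f^1+\sin\theta\,\tilde f^1,\qquad\Delta_\theta(\psi)=\langle\nu(f_\theta),\psi\rangle-\langle\nu_d,\psi\rangle,
\]
where $\nu(f)$ is the scaled volume measure of the real zero set of $f$. The process $\theta\mapsto f_\theta$ is stationary and starts at $f_d$. For each $\theta$, the derivative $\dot f_\theta$ is independent of $f_\theta$ and is distributed as $f^1$.

\begin{lem}\label{lem stability}
Let $q=\frac{10}9$ if $r<n$ and $q=1$ if $r=n$. If $\psi\in\cC^1(M)$ is supported in $B=B(x,2)\cap M$, then
\[
\|\Delta_\theta(\psi)\|_q\le C\,\theta\,|\psi|_{1,B}\,\big\||f^1|_{1,B}\big\|_2 ,
\]
where $C$ does not depend on $\cH_1$.
\end{lem}

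\begin{proof}
See App.~\ref{sec appendix}.
\end{proof}

Let $(x_j)$ be a maximal $1$-separated family in $M$. It has $O(N)$ points, and $O(R^n)$ of them lie in any ball of radius $R\ge1$. Let $(\psi_j)$ be a partition of unity on $M$, with $\psi_j$ supported in $B(x_j,2)$ and $|\psi_j|_{1,M}\le C$. Let $\mathcal F_j$ be generated by the restriction of $W$ to $B(x_j,L)$. We set
\[
X_j=\langle\nu_d,\psi_j\phi\rangle,\qquad Y_j=\E\big[X_j\one_{\{|X_j|\le N^{1/20}\}}\,\big|\,\mathcal F_j\big],\qquad S'=\sum_jY_j .
\]

\begin{lem}\label{lem approximation}
For every $p$, we have $\|S-S'\|_p=O(d^{-\infty})$.
\end{lem}

\begin{proof}
Let $\cH_1$ be the space of sections that vanish on $B(x_j,L)$. The variance of a derivative of $f^1$ at $x\in B(x_j,3)$ is at most a power of $d$ times the squared $L^2$ norm, outside $B(x_j,L)$, of the corresponding derivative of $K_d(\cdot,x)$. This is $O(d^{-\infty})$ by Thm.~\ref{thm MM}. By the Sobolev embedding, $\||f^1|_{1,B(x_j,2)\cap M}\|_2=O(d^{-\infty})$.

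The section $f_{\pi/2}$ is obtained by resampling $W$ outside $B(x_j,L)$. So Jensen's inequality and Lem.~\ref{lem stability} give
\[
\big\|X_j-\E[X_j\mid\mathcal F_j]\big\|_1\le\|\Delta_{\pi/2}(\psi_j\phi)\|_1=O(d^{-\infty}).
\]
By~\eqref{eq moments}, each moment of $X_j$ is bounded. Hence the truncation costs $O(d^{-\infty})$ in $L^1$, and $X_j-Y_j$ is bounded in $L^{2p}$. We interpolate between $L^1$ and $L^{2p}$, then sum over $j$.
\end{proof}

\subsection{Low frequencies}

\begin{prop}\label{prop low}
For all $k,l\ge1$ and $|v|\le\sigma N^{-2/5}$,
\[
\big|\E e^{iv\widehat S_d}-\widehat\Psi_{d,k}(v)\big|\le CN^{-\frac k2}|v|^3(1+|v|)^Ce^{-\frac{v^2}2}+CN^{-l}.
\]
\end{prop}

\begin{proof}
We use the following result of~\cite[Chap.~9]{FMN}. Consider $m$ random variables bounded by $A$, with a dependency graph of maximal degree $\delta$. This means that two subfamilies joined by no edge are independent. Then the $p$-th cumulant of their sum is bounded by $2^{p-1}p^{p-2}m(\delta+1)^{p-1}A^p$.

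For the $Y_j$ we have $m=O(N)$, $\delta=O(L^n)$ and $A=N^{1/20}$. So the cumulants $\kappa'_p$ of $S'$ satisfy $|\kappa'_p|\le Cp!\,N^{1+p/10}$, for all $p$ simultaneously. The series $\sum_p\kappa_p'(i\tau)^p/p!$ converges for $|\tau|<N^{-1/10}$, and its exponential is $\E e^{i\tau S'}$ by analytic continuation. For $|\tau|\le N^{-2/5}$, the terms of index larger than $P$ add up to $O(N^{1-3P/10})$. We choose $P\geq k+2$ so that this is $O(N^{-l})$.

By Lem.~\ref{lem approximation} and~\eqref{eq moments}, replacing $S'$ by $S$ changes the characteristic function and the first $P$ cumulants by $O(d^{-\infty})$. Taking $\tau=v/\sigma$, we get
\[
\E e^{iv\widehat S_d}=e^{-\frac{v^2}2}e^{\Lambda(v)}+O(N^{-l}),\qquad\Lambda(v)=\sum_{p=3}^P\frac{\lambda_p(iv)^p}{p!}.
\]
Here $\lambda_p=O(N^{1-p/2})$ and $|v|=O(N^{1/10})$, so $\Lambda(v)$ is bounded and $e^\Lambda=\sum_{j<k}\Lambda^j/j!+O(|\Lambda|^k)$. The polynomial $\sum_{j<k}\Lambda^j/j!$ contains all the monomials that define $\widehat\Psi_{d,k}$. Its other monomials, and also $|\Lambda|^k$, are $O(N^{-k/2})|v|^3(1+|v|)^C$.
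\end{proof}

\subsection{The influence of one peak section}\label{subsec peak}

Let $y\in M$ and let $e\in\R(\cE\otimes\cL^d)_y$ be a unit vector. Let $v_y\in\cH$ be the section $\one_{B(y,L)}E_d(\cdot,y)e$ divided by its norm. In this subsection we take $\cH_1=\R v_y$. Then
\[
f_\theta=f_d+(\zeta_\theta-\zeta)u,\qquad\zeta=W(v_y),\qquad\zeta_\theta=\zeta\cos\theta+\zeta'\sin\theta,\qquad u=(\pi/d)^{\frac n2}\Pi v_y,
\]
where $\zeta'$ is a standard Gaussian variable independent of $W$.

The squared $L^2$ norm of $E_d(\cdot,y)e$ is $\langle E_d(y,y)e,e\rangle\sim(d/\pi)^n$. By Thm.~\ref{thm MM}, the truncation changes this section by $O(d^{-\infty})$ in $L^2$, and $\Pi$ maps $L^2$ to $\cC^m$ with norm $O(d^C)$. Therefore
\begin{equation}\label{eq peak}
u=(1+o(1))\,K_d(\cdot,y)e+O(d^{-\infty})\qquad\text{in each }\cC^m,
\end{equation}
where $1+o(1)$ is a scalar.

Let $\chi$ be a smooth function, equal to $1$ on $B_1$ and supported in $B_2$. For fixed $R\ge1$, let $\chi_R(z)=\chi(z/R)$ in the scaled chart at $y$. We apply Lem.~\ref{lem stability} to each $\psi_j\psi$, and we sum using~\eqref{eq peak} and Thm.~\ref{thm MM}. If $|\psi|+|\nabla\psi|\le C(1+\dist(\cdot,y))$, this gives
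\begin{equation}\label{eq tails}
\|\Delta_\theta(\psi)\|_q\le C\theta,\qquad\big\|\Delta_\theta\big((1-\chi_R)\psi\big)\big\|_q\le C\theta\,(e^{-cR}+d^{-1}).
\end{equation}
This applies to $\one$, to $\phi$ and to $\tilde\phi=\sqrt d\,(\phi-\phi(y))$.

\begin{lem}\label{lem one site}
There are positive constants $c,c_1,c_2,\theta_0,\theta_1$ such that the following hold for large $d$.
\begin{enumerate}
\item If $r<n$, if $|\phi(y)|\ge\frac12\|\phi\|_\infty$ and if $\theta=\frac\pi{2m}$ with $m\geq 1$ an integer, then
\[
\P\big(c_1\theta\le|\Delta_\theta(\phi)|\le c_2\theta\big)\ge c.
\]
\item If $r=n$, then $\P\big(|\Delta_{\theta_0}(\one)|=2\big)\ge c$ for all $y\in M$.
\item If $r=n$, if $|\nabla\phi(y)|\ge\frac12\sup_M|\nabla\phi|>0$ and if $0<\theta\le\theta_1$, then
\[
\P\big(c_1\theta\le\sqrt d\,|\Delta_\theta(\phi)|\le c_2\theta\big)\ge c.
\]
\end{enumerate}
\end{lem}

\begin{proof}
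See App.~\ref{sec appendix}.
\end{proof}

Let us call a frequency $\tau\ne0$ \emph{admissible} if $r<n$, or if $\phi$ is not locally constant, or if $|\tau|\le\pi/(2\|\phi\|_\infty)$.

\begin{cor}\label{cor sine}
There is $c>0$ with the following property. For large $d$ and every admissible $\tau$, there exist $\theta$ and a set $U\subset M$ with $\dV{M}(U)\ge c$, such that
\[
\E\Big|\sin\Big(\frac\tau2\Delta_\theta(\phi)\Big)\Big|\ge c\min(1,|\tau|)\qquad\text{for all }y\in U.
\]
\end{cor}

\begin{proof}
If $r<n$, we use the first point of Lem.~\ref{lem one site} with $m=\lceil c_2|\tau|\rceil$. Then $c_2|\tau|\theta\le\frac\pi2$ and $|\tau|\theta\ge c\min(1,|\tau|)$, which gives the result.

Let $r=n$. We claim that $\int_M|\sin(\tau\phi)|\,\dV{M}\ge c\min(1,|\tau|)$ for admissible $\tau$. This is clear if $|\tau|\le\pi/(2\|\phi\|_\infty)$. If $\phi$ is not locally constant, the integral is continuous and positive for $\tau\ne0$. It also stays away from $0$ as $|\tau|\to\infty$, by the Riemann--Lebesgue lemma, since the image under $\phi$ of the volume measure of $\{\nabla\phi\ne0\}$ has a density. This proves the claim. As $|\sin(\tau\phi)|\le C\min(1,|\tau|)$, it follows that $|\sin(\tau\phi)|\ge c\min(1,|\tau|)$ on a set $U$ of measure at least $c$.

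We have $\Delta_\theta(\phi)=\phi(y)\Delta_\theta(\one)+t\Delta_\theta(\tilde\phi)$. By the second point of Lem.~\ref{lem one site} and~\eqref{eq tails},
\[
\E\Big|\sin\Big(\frac\tau2\Delta_{\theta_0}(\phi)\Big)\Big|\ge c\,|\sin(\tau\phi(y))|-Ct|\tau| .
\]
This settles the case $|\tau|\le\epsilon\sqrt d$, for a small constant $\epsilon>0$. If $|\tau|>\epsilon\sqrt d$ is admissible, then $\phi$ is not locally constant. In this case we use the third point of Lem.~\ref{lem one site}, with $\theta=\min\big(\theta_1,\sqrt d/(c_2|\tau|)\big)$ and with $U$ the set of points $y$ allowed there.
\end{proof}

\subsection{High frequencies}

\begin{prop}\label{prop high}
For every $l\geq 1$, we have $\E e^{i\tau S}=O(d^{-\infty})$, uniformly over the admissible $\tau$ such that $N^{-2/5}\le|\tau|\le N^l$.
\end{prop}

\begin{proof}
By Lem.~\ref{lem approximation}, it is enough to prove this for $S'$. Let $\theta$ and $U$ be given by Cor.~\ref{cor sine}. A maximal $7L$-separated family $y_1,\dots,y_m$ in $U$ has $m\ge cN/L^n$ points. Let $\mathcal G$ be generated by the restriction of $W$ to the orthogonal complement of $v_{y_1},\dots,v_{y_m}$. Let $S_a$ be the sum of the $Y_j$ such that $\dist(x_j,y_a)\le2L$, and let $M_a=\E[e^{i\tau S_a}\mid\mathcal G]$.

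The variable $S'-\sum_aS_a$ is $\mathcal G$-measurable. Both $S_a$ and $M_a$ depend only on the restriction of $W$ to $B(y_a,3L)$, and these balls are disjoint. So the $S_a$ are independent given $\mathcal G$, and the $M_a$ are independent. Hence
\[
|\E e^{i\tau S'}|\le\E\prod_a|M_a|\le\prod_a\|M_a\|_2 .
\]

Let $S_a^\theta$ be obtained from $S_a$ by replacing $\zeta=W(v_{y_a})$ with $\zeta_\theta$. This operation preserves $M_a$ and the law of $W$. By the triangle inequality,
\[
1-\|M_a\|_2^2=\|e^{i\tau S_a}-M_a\|_2^2\ge\frac14\big\|e^{i\tau S_a^\theta}-e^{i\tau S_a}\big\|_2^2=\E\sin^2\Big(\frac\tau2(S_a^\theta-S_a)\Big).
\]
The operation does not affect $S'-S_a$. So, by Lem.~\ref{lem approximation}, $S_a^\theta-S_a$ differs from $\Delta_\theta(\phi)$ by $O(d^{-\infty})$ in $L^1$. Cor.~\ref{cor sine} then gives $1-\|M_a\|_2^2\ge cN^{-4/5}$. Finally,
\[
|\E e^{i\tau S'}|\le\exp\big(-cN^{1/5}L^{-n}\big)=O(d^{-\infty}).\qedhere
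\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Thm.~\ref{thm law}]
Let $\delta(v)=|\E e^{iv\widehat S_d}-\widehat\Psi_{d,k}(v)|$. Esseen's smoothing inequality~\cite[Sect.~XVI.3]{Fel} states that, for all $T>0$,
\[
\sup_x\left|\P(\widehat S_d\le x)-\int_{-\infty}^x\Psi_{d,k}\right|\le\frac1\pi\int_{-T}^T\frac{\delta(v)}{|v|}\dd v+\frac{24\,\|\Psi_{d,k}\|_\infty}{\pi T}.
\]
For the first point we take $k=1$ and $T=\pi\sigma/(2\|\phi\|_\infty)\asymp N^{1/2}$. For the second point we take $T=\sigma N^k$. In both cases, $v/\sigma$ is admissible for $0<|v|\le T$, and the last term is $O(N^{-k/2})$.

For $|v|\le N^{-k}$, we use the trivial bound $\delta(v)\le C|v|$. For $N^{-k}\le|v|\le\sigma N^{-2/5}$, we use Prop.~\ref{prop low} with $l=k$. In the remaining range, $\delta(v)=O(d^{-\infty})$ by Prop.~\ref{prop high} and the Gaussian decay of $\widehat\Psi_{d,k}$. So the integral is $O(N^{-k/2})=O(d^{-kn/4})$.

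Let now $r=n$ and $\phi=\one$, so that $S=\#Z_d$ and $\sigma=\sigma_d$. The number of zeros of a transverse section of a rank $n$ bundle over $M$ is congruent modulo $2$ to the top Stiefel--Whitney number. For $m$ of this parity and $x=(m-\mu_d)/\sigma$,
\[
\P(S=m)=\frac1\pi\int_{-\frac\pi2}^{\frac\pi2}e^{-im\tau}\,\E e^{i\tau S}\dd\tau=\frac1{\pi\sigma}\int_{|v|\le\frac{\pi\sigma}2}e^{-ivx}\,\E e^{iv\widehat S_d}\dd v .
\]
The non-zero frequencies in $[-\frac\pi2,\frac\pi2]$ are admissible. By Prop.~\ref{prop low} and~\ref{prop high}, the last integral equals
\[
\int_\R e^{-ivx}\widehat\Psi_{d,k}(v)\dd v+O(N^{-k/2})=2\pi\Psi_{d,k}(x)+O(N^{-k/2}).
\]
Since $\sigma\asymp N^{1/2}$, this proves the third point.
\end{proof}

\appendix

\section{Technical computations for Section~\ref{sec law}}\label{sec appendix}

\begin{proof}[Proof of Lem.~\ref{lem stability}]
We may assume that $|\psi|_{1,B}\le1$. Let $\beta$ be a smooth function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\epsilon>0$, we write
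\[
J=J(\nabla f_\theta),\qquad w=\psi\,\beta(J/\epsilon),\qquad X_\epsilon(\theta)=\int w\dd\nu(f_\theta).
\]
Near the support of $w$, the zero set of $f_\theta$ is a submanifold. It moves with the normal velocity $V=-(\nabla f_\theta)^+\dot f_\theta$, where $A^+=A^{\mathrm t}(AA^{\mathrm t})^{-1}$. So $X_\epsilon$ is $\cC^1$, and the first variation formula gives
\[
X_\epsilon'(\theta)=\int\big(\dot w+\nabla w\cdot V-w\,\langle\mathbf H,V\rangle\big)\dd\nu(f_\theta).
\]
Here $\mathbf H$ is the mean curvature vector of the zero set, and this last term is absent if $r=n$.

Let $\Lambda=1+|\nabla f_\theta|+|\nabla^2f_\theta|$ and $\eta=|\dot f_\theta|_{1,B}$. We have $\|(\nabla f_\theta)^+\|\le\Lambda^{r-1}/J$. Hence
\[
J\le\Lambda^r,\qquad|V|\le C\Lambda^r\eta/J,\qquad|\mathbf H|\le C\Lambda^r/J,\qquad|\nabla J|\le C\Lambda^r,\qquad|\dot J|\le C\Lambda^r\eta .
\]
It follows that
\[
|X_\epsilon'(\theta)|\le C\eta\int_B\Lambda^{3r}F(J)\dd\nu(f_\theta),\qquad
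F(J)=\begin{cases}J^{-2}&\text{if }r<n,\\ J^{-1}\big(1+\epsilon^{-1}\one_{\{J\le2\epsilon\}}\big)&\text{if }r=n.\end{cases}
\]
The variable $\eta$ is independent of $f_\theta$ and is distributed as $|f^1|_{1,B}$. So it is enough to bound the last integral in $L^q$, uniformly in $\epsilon$, with $f_d$ in place of $f_\theta$.

At each point, the variance of the $1$-jet of $f_d$ is close to $\Id$, and the variance of its $2$-jet is bounded. Therefore, for every $m$ and every function $\widetilde F\ge0$, formula~\eqref{eq weighted KR} gives
\[
\E\int_B\Lambda^m\widetilde F(J)\dd\nu_d\le C_m\,\E\big[J(A)\widetilde F(J(A))\big],
\]
where $A$ has independent centered Gaussian entries of variance $2$. The larger variance absorbs the polynomial weight. Up to a constant factor, $J(A)$ is a product of independent $\chi$-variables with $n,n-1,\dots,n-r+1$ degrees of freedom.

If $r=n$, the last factor has a bounded density and the others have integrable inverses. So $\P(J(A)\le2\epsilon)\le C\epsilon$, which gives the bound in $L^1$. If $r<n$, we have $\E[J(A)^{-3/2}]<\infty$. By H\"older's inequality on the zero set and then on the probability space, and by~\eqref{eq moments},
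\[
\Big\|\int_B\Lambda^{3r}J^{-2}\dd\nu_d\Big\|_{\frac{10}9}\le\|\nu_d(B)\|_2^{\frac15}\Big(\E\int_B\Lambda^{4r}J^{-\frac52}\dd\nu_d\Big)^{\frac45}\le C .
\]
In both cases $\|X_\epsilon(\theta)-X_\epsilon(0)\|_q\le C\theta\|\eta\|_2$. The sections $f_d$ and $f_\theta$ are almost surely transverse, so $X_\epsilon(\theta)-X_\epsilon(0)\to\Delta_\theta(\psi)$ as $\epsilon\to0$. We conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem one site}]
We work in the scaled chart at $y$, with $e$ as the first vector $e_1$ of the frame. Let $d\to\infty$ along any sequence of points $y$. The metric converges to the Euclidean one. By Thm.~\ref{thm DLM} and~\eqref{eq peak}, the triple $(f_d,\zeta,u)$ converges in law, in the $\cC^\infty$ topology on compact sets, to
\[
\big(f_\infty,\ f_{\infty,1}(0),\ e^{-|z|^2/2}e_1\big).
\]
We keep the notation $\zeta$ for $f_{\infty,1}(0)$, and we denote by $\Delta^\infty_\theta$ the analogue of $\Delta_\theta$ for this triple. The volume measure of a zero set is continuous at transverse maps. So, for fixed $R$ and $\theta$, the pair $(\zeta,\Delta_\theta(\chi_R))$ converges in law to $(\zeta,\Delta_\theta^\infty(\chi_R))$, with bounded moments by~\eqref{eq moments}. Since the sequence of points is arbitrary, such limits are uniform in $y$.

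Below, $A=\nabla f_\infty(z)$. It is a standard Gaussian matrix independent of $f_\infty(z)$, and $A_1$ is its first row.

\medskip
\emph{First point.} Since $\zeta$ is independent of $f_{\pi/2}$, we have
\[
\E\big[(\zeta^2-1)\Delta_{\pi/2}(\chi_R\phi)\big]=-\phi(y)\,\E\big[(\zeta^2-1)\langle\nu_\infty,\chi_R\rangle\big]+o(1).
\]
Gaussian regression gives
\[
\E\big[\zeta^2-1\,\big|\,f_\infty(z)=0,\ A\big]=\big(\langle z,A_1\rangle^2-|z|^2-1\big)e^{-|z|^2}.
\]
The Jacobian is homogeneous of degree $1$ in $A_1$, so $\E[J(A)|A_1|^2]=(n+1)\E J(A)$. By rotation invariance, $\E[J(A)\langle z,A_1\rangle^2]=\frac{n+1}n|z|^2\,\E J(A)$. Then~\eqref{eq weighted KR} yields
\[
\E\big[(\zeta^2-1)\langle\nu_\infty,\chi_R\rangle\big]=\gamma_1\int\chi_R(z)\Big(\frac{|z|^2}n-1\Big)e^{-|z|^2}\dd z\xrightarrow[R\to\infty]{}-\frac{\gamma_1}2\pi^{\frac n2}\ne0 .
\]
We fix $R$ large and use~\eqref{eq tails}, where $q>1$. This gives $|\E[(\zeta^2-1)\Delta_{\pi/2}(\phi)]|\ge c$ for large $d$. Since $\|\Delta_{\pi/2}(\phi)\|_q\le C$, H\"older's inequality and interpolation imply $\|\Delta_{\pi/2}(\phi)\|_1\ge c$.

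Let $\theta=\frac\pi{2m}$. By stationarity of $\theta\mapsto f_\theta$, we have $\|\Delta_{\pi/2}(\phi)\|_1\le m\|\Delta_\theta(\phi)\|_1$. So the variable $Y=|\Delta_\theta(\phi)|/\theta$ satisfies $\E Y\ge c$ and $\|Y\|_q\le C$. For $c_1$ small and $c_2$ large, the event $\{Y\notin[c_1,c_2]\}$ contributes at most $c/2$ to $\E Y$. Hence $\P(c_1\le Y\le c_2)\ge c/(2c_2)$.

\medskip
\emph{Second point.} Write $e^{|z|^2/2}f_\infty=(F_1,\dots,F_n)$. Let $\cC=\{F_2=\dots=F_n=0\}$, with $\cC=\R$ if $n=1$, and let $h$ be the restriction of $F_1(0)-F_1$ to $\cC$. The pair $(\cC,h)$ is independent of $(\zeta,\zeta')$. The zeros of $f_\infty+(\zeta_\theta-\zeta)e^{-|z|^2/2}e_1$ are the points of $\cC$ where $h=\zeta_\theta$. Thus
\[
\Delta_\theta^\infty(\chi_R)=\Xi(\zeta_\theta)-\Xi(\zeta),\qquad\text{where}\quad\Xi(s)=\sum_{z\in\cC,\ h(z)=s}\chi_R(z).
\]

Almost surely, $\cC$ is a smooth curve and $h$ is a Morse function with distinct critical values. Indeed, given $\cC$, the Gaussian vectors $(h'(z),h''(z))$ and $(h'(z),h'(z'),h(z)-h(z'))$ are non-degenerate for $z\ne z'$, where derivatives are taken along $\cC$. They have more components than parameters, so they never vanish, by Bulinskaya's lemma~\cite[Chap.~6]{AW}.

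With positive probability, $h$ has a critical point in $B_1$ whose critical value $h_0$ lies in $[-1,1]$. For example, this happens when $(F_1,\dots,F_n)$ is close enough to $(z_1^2/2,z_2,\dots,z_n)$ in $\cC^1(B_1)$. On this event, for every $R\ge1$, the one-sided limits of $\Xi$ at $h_0$ exist and differ by $2$.

The event $\{h_0-\theta<\zeta<h_0,\ 3<\zeta'<4\}$ has conditional probability at least $c\theta$. For small $\theta$, it implies $h_0<\zeta_\theta<h_0+5\theta$. By Fatou's lemma, there is $\lambda>0$, \emph{independent of $R$}, such that
\[
\liminf_{\theta\to0}\ \frac1\theta\,\P\Big(\frac32<|\Delta_\theta^\infty(\chi_R)|<\frac52\Big)\ge4\lambda .
\]
By~\eqref{eq tails}, we can fix $R$ so that $\P(|\Delta_\theta(\one-\chi_R)|\ge\frac12)\le\lambda\theta$ for all $\theta$ and all large $d$. Next we fix $\theta_0$ so that the probability in the last display exceeds $3\lambda\theta_0$. By the convergence in law, $\P(\frac32<|\Delta_{\theta_0}(\chi_R)|<\frac52)\ge2\lambda\theta_0$ for large $d$. So $1<|\Delta_{\theta_0}(\one)|<3$ with probability at least $\lambda\theta_0$. This concludes, since $\Delta_{\theta_0}(\one)$ is an integer.

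\medskip
\emph{Third point.} Consider any sequence along which $d\to\infty$ and $\theta\to0$, with $y$ as in the statement. We choose the first coordinate along $\nabla\phi(y)$. After extraction, $\tilde\phi$ converges to $\mu z_1$ in $\cC^1$ on compact sets, where $\mu$ lies in a fixed compact subset of $(0,\infty)$.

At a zero $z$ of $f_\infty$, let $V(z)=-e^{-|z|^2/2}A^{-1}e_1$. By~\eqref{eq weighted KR}, the sum $\sum_z|V(z)|$ over all the zeros is integrable. Let $Y=\sum_zV_1(z)$. For fixed $R$, the implicit function theorem gives the convergence in law
\[
\theta^{-1}\Delta_\theta(\chi_R\tilde\phi)\longrightarrow\mu\,\zeta'\sum_z\nabla(z_1\chi_R)\cdot V(z).
\]
The gradient of $z_1\chi_R$ is bounded uniformly in $R$. Letting $R\to\infty$ and using~\eqref{eq tails}, we find that $\theta^{-1}\Delta_\theta(\tilde\phi)$ converges in law to $\mu\zeta'Y$. Moreover, $\sqrt d\,\Delta_\theta(\phi)=\Delta_\theta(\tilde\phi)$ unless the integer $\Delta_\theta(\one)$ is non-zero. By~\eqref{eq tails}, this has probability $O(\theta)$. So $\theta^{-1}\sqrt d\,\Delta_\theta(\phi)$ also converges in law to $\mu\zeta'Y$.

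The law of $\zeta'Y$ does not depend on the sequence. Hence the third point follows by compactness, once we know that $Y$ is not almost surely zero. We have
\[
\E\big[\partial_1f_{\infty,1}(0)\,\big|\,f_\infty(z)=0,\ A\big]=\sum_j(\delta_{1j}-z_1z_j)e^{-|z|^2/2}A_{1j}.
\]
The matrix $\big((A^{-1})_{i1}A_{1j}\big)_{i,j}$ has trace $1$. By rotation invariance,
\[
\E\big[J(A)(A^{-1})_{i1}A_{1j}\big]=\frac{\delta_{ij}}n\,\E J(A).
\]
Then~\eqref{eq weighted KR} gives
\[
\E\big[\partial_1f_{\infty,1}(0)\,Y\big]=-\frac{\gamma_1}n\int(1-z_1^2)e^{-|z|^2}\dd z=-\frac{\gamma_1}{2n}\pi^{\frac n2}\ne0 .\qedhere
\]
\end{proof}

\end{document}
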